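\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[linktocpage, colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm (\arabic*)}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfQ}{\mathsf{Q}}
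\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\rmc}{\mathrm{c}}

\title[Indecomposable $0$-Hecke modules]{Indecomposable $0$-Hecke modules for
Schur-positive and peak-positive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which quasisymmetric functions are characteristics of indecomposable
modules of the $0$-Hecke algebra $H_n(0)$. For $n\ge 6$, we determine all
Schur-positive functions afforded by indecomposable modules of Loewy length two.
Apart from four Schur functions, the criterion is that the fundamental support be
connected in the Ext-quiver, have more than one element, and that two explicit
linear inequalities hold. The modules are built from dual equivalence graphs and
have distinguished filtrations with respect to the Schur basis. For modules of
arbitrary Loewy length, the same conditions are necessary up to a factor in the
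two inequalities that depends only on $n$. We also settle the question, with no
restriction on the modules, for all nonnegative integer combinations of
Stembridge's peak functions. For arbitrary quasisymmetric functions, we show
that every positive root of the Ext-quiver is afforded by an indecomposable
module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_n(0)$ be the $0$-Hecke algebra of the symmetric group on $n$ letters. Its
irreducible modules were found by Norton \cite{Norton}. The quasisymmetric
characteristic $\ch$ of Duchamp, Krob, Leclerc, and Thibon \cite{DKLT} sends them
to the fundamental quasisymmetric functions, so every $F$-positive function is
the characteristic of a semisimple module. It is much less clear when an
indecomposable module can be used instead, since $H_n(0)$ is wild for $n\ge 5$
(see \cite{DHT, DY}). Let us call a quasisymmetric function \emph{realizable} if
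it is the characteristic of an indecomposable module.

Realizability has been established one basis at a time. Berg, Bergeron, Saliola,
Serrano, and Zabrocki \cite{BBSSZ} proved it for the dual immaculate functions.
Searles \cite{Searles} proved it for the extended Schur functions, which include
the Schur functions. The modules of Tewari and van Willigenburg \cite{TW} for the
quasisymmetric Schur functions can be decomposable, and this case was settled by
Lee and Oh \cite{LO}. In Section 5 of that paper, they single out the realization
of a given important $F$-positive function as an open problem.

Lee and Oh obtain their modules from \emph{distinguished filtrations}. This
notion, due to Kim, Lee, and Oh \cite{KLO}, lifts a positive expansion in a basis
to a series of submodules. In \cite{KLO}, such filtrations were constructed for
modules affording skew Schur functions, and these modules were later related to
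generic Hecke algebras in \cite{KLO2}.

In this paper, we treat the realization problem for whole cones of functions
rather than for single basis elements. The answer is governed by a graph
$\Gamma_n$. Its vertices are the subsets of $[n-1]$, written as binary words, and
its edges are the replacements $01\leftrightarrow 10$ and
$010\leftrightarrow 101$ of consecutive letters. For $f=\sum_I f_IF_I$, we regard
$\supp(f):=\{I\mid f_I\ne 0\}$ as an induced subgraph of $\Gamma_n$. Our results
are as follows.

In Section \ref{sec: roots}, we consider arbitrary $F$-positive functions. We
deduce from theorems on quiver representations that every positive root of
$\Gamma_n$ is realizable (Theorem \ref{thm: roots}). This settles the problem for
$F$-multiplicity-free functions. In general, it gives a sufficient system of
linear inequalities that differs from a necessary one by a factor of $4$
(Corollary \ref{cor: general}).

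Section \ref{sec: Schur} contains the main theorem. Let $n\ge 6$, and let $f$ be a
Schur-positive function of degree $n$ other than $s_{(n)}$, $s_{(n-1,1)}$, and
their conjugates. We prove that $f$ is afforded by an indecomposable module of
Loewy length two if and only if $\supp(f)$ is connected, has more than one vertex,
and
\begin{equation}\label{eq: hook}
f_{\{1\}}\le \sum_{a=2}^{n-2} f_{\{a-1,a+1\}},
\qquad
f_{\{1\}^\rmc}\le \sum_{a=2}^{n-2} f_{\{a-1,a+1\}^\rmc}.
\end{equation}
Moreover, the module can be chosen to have a distinguished filtration with respect
to the Schur basis (Theorem \ref{thm: main}). The left-hand sides in
\eqref{eq: hook} are the multiplicities of $s_{(n-1,1)}$ and $s_{(2,1^{n-2})}$ in
$f$; no upper bound is imposed on any other multiplicity. Thus, among the
Schur-positive functions satisfying \eqref{eq: hook}, the support is the only
obstruction to realizability. For instance, every skew Schur function and every
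product of Schur functions of degree $n$ is realizable once its terms $s_{(n)}$ and
$s_{(1^n)}$ are deleted, unless nothing remains (Corollary \ref{cor: skew}). In
Appendix \ref{sec: appendix}, we show that modules of larger Loewy length can relax
\eqref{eq: hook} by at most a factor depending on $n$.

In Section \ref{sec: peak}, we turn to a cone of functions that are in general not
symmetric. We prove that, for $n\ge 6$, a nonzero nonnegative integer combination
of Stembridge's peak functions is realizable if and only if the empty peak set does
not occur in it (Theorem \ref{thm: peak}).

These results do not solve the realization problem for all $F$-positive functions.
Section \ref{sec: remarks} states what remains open.

\section{Preliminaries}

Throughout, $[m]:=\{1,\dots,m\}$, and all modules and representations are finite
dimensional over $\C$. A function is \emph{positive} in a basis if it is a nonzero
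linear combination of that basis with nonnegative integer coefficients.

\subsection{The $0$-Hecke algebra and its Ext-quiver}

We identify $I\subseteq[n-1]$ with the binary word of length $n-1$ whose $i$th
letter is $1$ exactly when $i\in I$, and we put $I^\rmc:=[n-1]\setminus I$. Write
$I\sim J$ if $J$ is obtained from $I$ by a \emph{swap} $01\leftrightarrow 10$ or a
\emph{flip} $010\leftrightarrow 101$ of consecutive letters. Equivalently,
$I\setminus J$ and $J\setminus I$ are nonempty, and $|i-j|=1$ for all
$i\in I\setminus J$ and $j\in J\setminus I$. Let $\Gamma_n$ be the resulting graph.
Complementation is an automorphism of $\Gamma_n$, and the vertices $\emptyset$ and
$[n-1]$ are isolated.

The algebra $H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ satisfying
the braid relations. Its irreducible modules $\bfF_I$ ($I\subseteq[n-1]$) are one
dimensional, with $\pi_i$ acting as $0$ for $i\in I$ and as $1$ otherwise
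\cite{Norton}. If $\bfF_I$ occurs $f_I$ times as a composition factor of $M$, then
$\ch([M])=\sum_I f_IF_I$, where $F_I$ is the fundamental quasisymmetric function of
degree $n$ with descent set $I$.

\begin{theorem}[\cite{DHT}, {\cite[Theorem 5.1]{Fayers}}]\label{thm: ext}
The space $\Ext^1_{H_n(0)}(\bfF_I,\bfF_J)$ is one dimensional if $I\sim J$ and is
zero otherwise.
\end{theorem}

Hence $H_n(0)$ is a quotient of the path algebra of its Ext-quiver, which has one
arrow $I\to J$ for each ordered pair with $I\sim J$. We view a module $M$ as a
representation $(M_I)$ of this quiver, so that $\dim M_I=f_I$.

A \emph{distinguished filtration of $M$ with respect to the Schur basis} is a series
of submodules $0=M_0\subsetneq\cdots\subsetneq M_l=M$ in which every
$\ch([M_k/M_{k-1}])$ is a Schur function \cite[Definition 6.5]{KLO}.

\subsection{Dual equivalence graphs}

Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape
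$\lambda\vdash n$, where row $r$ has $\lambda_r$ cells. The \emph{reading word} of
$T\in\SYT(\lambda)$ lists the rows from the last to the first, each from left to
right. Let $\sgn(T)$ be the sign of this permutation, and let $\Des(T)$ be the set
of $i$ such that $i+1$ precedes $i$ in it. Then
$s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\Des(T)}$. Transposing $T$ complements
$\Des(T)$.

We call $i\in\{2,\dots,n-1\}$ \emph{active} for $I$ if exactly one of $i-1,i$ belongs
to $I$. Thus $i$ is active for $\Des(T)$ exactly when $i$ does not lie between $i-1$
and $i+1$ in the reading word. In this case, let $d_iT$ be obtained by exchanging the
two outer letters among $i-1,i,i+1$. It is a standard tableau of the opposite sign,
and $d_id_iT=T$. Let $\calG_\lambda$ be the simple graph on $\SYT(\lambda)$ with edges
$\{T,d_iT\}$. By a theorem of Haiman \cite{Haiman}, it is connected. See \cite{Assaf}
for the theory of these graphs. We recall the properties that we need, with proofs.

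\begin{lemma}\label{lem: moves}
Let $T$ and $U$ be standard Young tableaux of size $n$.
\begin{enumerate}
\item If $i$ is active for $\Des(T)$, then $\Des(d_iT)$ arises from $\Des(T)$ by a swap
or a flip that changes the positions $i-1$ and $i$. It is the flip at the positions
$j-1,j,j+1$ if and only if $d_iT=d_jT=d_{j+1}T$.
\item Distinct neighbors of $T$ have distinct descent sets.
\item Suppose that $\Des(T)=\Des(U)$ and that this equality persists when any sequence
of moves $d_i$ is applied to both tableaux. Then $T=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $d_i$ exchanges $i$ and $i+1$, so that $i-1$ lies between them. Then
the positions $i-1$ and $i$ of $\Des(T)$ change. The only other position that can change
is $i+1$. It does so exactly when $i+2$ lies between $i$ and $i+1$, that is, when $i+1$
is active and $d_{i+1}T=d_iT$. The case where $d_i$ exchanges $i-1$ and $i$ is symmetric.

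(2) By (1), a neighbor of $T$ equals $d_jT$ whenever its descent set differs from
$\Des(T)$ at both $j-1$ and $j$.

(3) Let $\lambda$ and $\mu$ be the shapes. Since $\calG_\lambda$ and $\calG_\mu$ are
connected, $\supp(s_\lambda)=\supp(s_\mu)$. The lexicographically largest descent
composition in $\SYT(\lambda)$ is $\lambda$, and it is attained only by the tableau
$T_\lambda$ filled row by row. Hence $\lambda=\mu$. A sequence of moves taking $T$ to
$T_\lambda$ also takes $U$ to $T_\lambda$, so $T=U$.
\end{proof}

In particular, $\supp(s_\lambda)$ is connected for every $\lambda$.

\subsection{Representations of quivers and roots}\label{subsec: quivers}

Let $Q$ be an orientation of a finite simple graph. For representations $V,W$ of $Q$,
the spaces $\Hom(V,W)$ and $\Ext^1(V,W)$ are the kernel and the cokernel of
\begin{equation}\label{eq: complex}
\partial:\bigoplus_{v}\Hom(V_v,W_v)\to\bigoplus_{a:v\to w}\Hom(V_v,W_w),
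\qquad (\partial\phi)_a=W_a\phi_v-\phi_wV_a.
\end{equation}
For integer vectors $d,d'$ indexed by the vertices, put
\[
(d,d'):=2\sum_v d_vd'_v-\sum_{v\sim w}d_vd'_w,
\]
where the second sum is over ordered pairs of adjacent vertices.

The \emph{Weyl group} is generated by the reflections $d\mapsto d-(d,\beta)\beta$ in the
unit vectors $\beta$. The images of the unit vectors under this group are the \emph{real
roots}. They satisfy $(\beta,\beta)=2$, and the reflections in them belong to the Weyl
group. Let $\calK$ be the set of nonzero nonnegative vectors $d$ with connected support
such that $2d_v\le\sum_{w\sim v}d_w$ for all $v$. The images of the elements of $\calK$
are the \emph{positive imaginary roots}, and they are nonnegative. Every root has connected
support and is either nonnegative or nonpositive.

\begin{theorem}[\cite{Kac80, Kac83}]\label{thm: Kac}
The dimension vectors of the indecomposable representations of $Q$ are exactly the positive
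roots.
\end{theorem}

We identify $f=\sum_If_IF_I$ with the vector $(f_I)$ on $\Gamma_n$. This defines $(f,g)$
for quasisymmetric functions $f,g$ of degree $n$.

\section{Roots and realizable functions}\label{sec: roots}

\subsection{Modules of Loewy length two}

Let $\sfQ_n$ be the quiver with vertices $I^+,I^-$ for $I\subseteq[n-1]$, and with an arrow
$I^+\to J^-$ whenever $I\sim J$. For a representation $V$ of $\sfQ_n$, put
$V^\pm:=\bigoplus_IV_{I^\pm}$ and $\sfM(V):=V^+\oplus V^-$. Let $e_i$ be the projection of
$\sfM(V)$ onto the summands with $i\notin I$. Let $x_i$ be the sum of the maps attached to
the arrows $I^+\to J^-$ with $i\in I\setminus J$.

The next lemma is an explicit form of the separated quiver construction
\cite[Section X.2]{ARS}. The formula for the action resembles that for $W$-graphs \cite{KL}.

\begin{lemma}\label{lem: functor}
The assignment $\pi_i\mapsto e_i+x_i$ makes $\sfM(V)$ an $H_n(0)$-module, and
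\[
\ch([\sfM(V)])=\sum_I(\dim V_{I^+}+\dim V_{I^-})F_I.
\]
The functor $\sfM$ is exact, and its values are, up to isomorphism, the modules of Loewy
length at most two. Moreover, $\sfM(V)$ is indecomposable if and only if $V$ is.
\end{lemma}

\begin{proof}
Let $B$ be the path algebra of the Ext-quiver modulo all paths of length two. Then $\sfM(V)$
is a $B$-module, and we may regard $e_i,x_i$ as elements of $B$. We have $e_ix_i=x_i$ and
$x_ie_i=0$, so $p_i:=e_i+x_i$ is idempotent. For $i\ne j$, let $y_{ij}$ be the sum of the
arrows $I\to J$ such that $\{i,j\}$ meets $I$ but not $J$. Then
\[
p_ip_jp_i=e_ie_j+e_jx_i+e_ix_je_i=e_ie_j+y_{ij}.
\]
If $|i-j|\ge 2$, no arrow has $i\in I\setminus J$ and $j\in J\setminus I$, and therefore
\[
p_ip_j=e_ie_j+e_ix_j+x_ie_j=e_ie_j+y_{ij}.
\]
Both expressions are symmetric in $i,j$. Thus $\pi_i\mapsto p_i$ defines a homomorphism
$H_n(0)\to B$, and the formula for the characteristic follows.

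The image $B'$ of this homomorphism surjects onto $B/\rad B$. Since $(\rad B)^2=0$, it follows
that $B'\cap\rad B$ is spanned by arrows. Given an arrow $I\to J$, choose $i\in I\setminus J$
and $j\in J\setminus I$. The arrow has coefficient $1$ in $p_ip_j-p_jp_i\in B'\cap\rad B$.
Hence $B'=B$. Comparing dimensions by Theorem \ref{thm: ext}, we obtain
$B\cong H_n(0)/(\rad H_n(0))^2$. Every $B$-module has the form $\sfM(V)$: take for $V^-$ its
radical and for $V^+$ a complement compatible with the vertices.

The functor $\sfM$ is clearly exact and preserves direct sums. It remains to show that
$\sfM(V)$ is indecomposable when $V$ is indecomposable and not simple. In this case $V^-$ is
spanned by the images of the arrows, so $V^-=\rad\sfM(V)$. Passing to the top and the radical
gives a surjection $\End(\sfM(V))\to\End(V)$ whose kernel has square zero. Since $\End(V)$ is
local, so is $\End(\sfM(V))$.
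\end{proof}

From now on, we write $\ch(V)$ for $\ch([\sfM(V)])$.

\subsection{Criteria for arbitrary $F$-positive functions}

We begin with necessary conditions.

\begin{proposition}\label{prop: necessary}
Let $f=\ch([M])$, where $M$ is indecomposable and not simple. Then $\supp(f)$ is connected and
has more than one vertex, and $f_I\le 2\sum_{J\sim I}f_J$ for all $I$.
\end{proposition}

\begin{proof}
A representation of the Ext-quiver splits along the components of its support, so $\supp(f)$ is
connected. Fix $I$. Let $K\subseteq M_I$ be the common kernel of the arrows leaving $I$, and let
$R\subseteq M_I$ be the sum of the images of the arrows entering $I$. A vector in $K\setminus R$
would span a direct summand of $M$, so $K\subseteq R$. Both $\dim M_I/K$ and $\dim R$ are at most
$\sum_{J\sim I}f_J$. This proves the inequality, which also rules out a support with one vertex.
\end{proof}

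\begin{theorem}\label{thm: roots}
Every positive root of $\Gamma_n$ is the characteristic of an indecomposable $H_n(0)$-module of
Loewy length at most two.
\end{theorem}

\begin{proof}
Let $f$ be a positive root, and orient $\Gamma_n$ arbitrarily. The Kac polynomial $a_f(q)$ counts
absolutely indecomposable representations of dimension $f$ over $\mathbb{F}_q$. Kac polynomials are
nonzero exactly for positive roots \cite{Kac83} and have nonnegative coefficients \cite{HLR}. Hence
$a_f(1)>0$. By \cite[Corollary 1.2]{FW}, $a_f(1)$ is the sum of the numbers $a_\beta(1)$, where
$\beta$ runs, up to deck transformations, over the dimension vectors on the universal cover that push
forward to $f$. So one such $\beta$ is a positive root.

The component of the universal cover that supports $\beta$ is a tree. Color its vertices alternately
by $+$ and $-$, and orient its edges from $+$ to $-$. It then becomes the universal cover of a
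component of $\sfQ_n$. By Theorem \ref{thm: Kac}, it has an indecomposable representation of
dimension $\beta$. Pushing down along a Galois covering with torsion-free group preserves
indecomposability \cite[Lemma 3.5]{Gabriel}. We obtain an indecomposable representation $V$ of
$\sfQ_n$ with $\ch(V)=f$, and Lemma \ref{lem: functor} applies.
\end{proof}

\begin{corollary}\label{cor: general}
Let $f$ be an $F$-positive function of degree $n$.
\begin{enumerate}
\item If every $f_I$ is $0$ or $1$, then $f$ is realizable if and only if $\supp(f)$ is connected.
\item If $\supp(f)$ is connected and $f_I\le\frac12\sum_{J\sim I}f_J$ for all $I$, then $f$ is
realizable.
\end{enumerate}
\end{corollary}

\begin{proof}
The indicator vector of a connected set is a root, since the representation with identity maps on
that set is indecomposable. A function as in (2) belongs to $\calK$. Now apply Theorem
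\ref{thm: roots} and Proposition \ref{prop: necessary}.
\end{proof}

\section{Indecomposable modules for Schur-positive functions}\label{sec: Schur}

For the rest of the paper, assume that $n\ge 6$. We call the four partitions $(n)$, $(n-1,1)$,
$(2,1^{n-2})$, $(1^n)$, and their Schur functions, \emph{extreme}. Put
\[
N(f):=\sum_{a=2}^{n-2}f_{\{a-1,a+1\}}.
\]
The singletons $\{1\},\dots,\{n-1\}$ form a path in $\Gamma_n$, and $s_{(n-1,1)}$ is its indicator
vector. The only edges leaving this path are the flips $\{a\}\sim\{a-1,a+1\}$ for $2\le a\le n-2$.
Consequently,
\begin{equation}\label{eq: pairing with hook}
(f,s_{(n-1,1)})=f_{\{1\}}+f_{\{n-1\}}-N(f).
\end{equation}
There is exactly one standard tableau with descent set $\{1\}$ and exactly one with descent set
$\{n-1\}$, and both have shape $(n-1,1)$. So, for symmetric $f$, both $f_{\{1\}}$ and $f_{\{n-1\}}$
equal the coefficient of $s_{(n-1,1)}$ in $f$.

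\subsection{Representations on dual equivalence graphs}

We first realize the multiples of a single Schur function.

\begin{lemma}\label{lem: cycle}
If $\lambda\vdash n$ is not extreme, then $\calG_\lambda$ contains a cycle.
\end{lemma}

\begin{proof}
The partition $\lambda$ contains $(2,2)$ or $(3,1,1)$. Choose $\nu\vdash 6$ that lies between one of
these and $\lambda$. The three cells of $\nu/(2,1)$ do not lie in a single row or a single column, so
this skew shape has a standard filling with exactly one descent. Hence there is $T\in\SYT(\lambda)$ for
which both $2$ and $5$ are active. The moves $d_2$ and $d_5$ involve disjoint sets of entries. Therefore
$T,d_2T,d_5d_2T,d_5T$ form a cycle of length four.
\end{proof}

For each nonextreme $\lambda$, fix an edge on a cycle of $\calG_\lambda$ and call it \emph{special}. For
extreme $\lambda$, no edge is special. Let $J_c$ be the unipotent Jordan block of size $c$.

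\begin{definition}
Let $\lambda\vdash n$, $\epsilon\in\{+,-\}$, and $c\ge 1$, where $c=1$ if $\lambda$ is extreme. Define a
representation $W^\epsilon_{\lambda,c}$ of $\sfQ_n$ on the space
$\bigoplus_{T\in\SYT(\lambda)}T\otimes\C^c$ as follows.
\begin{itemize}
\item The summand $T\otimes\C^c$ is placed at the vertex $\Des(T)^{\epsilon\,\sgn(T)}$.
\item Suppose that $T$ is placed at $I^+$. If $T$ has a neighbor $T'$ in $\calG_\lambda$ with
$\Des(T')=J$, then the arrow $I^+\to J^-$ sends $T\otimes v$ to $T'\otimes J_cv$ when $\{T,T'\}$ is
special, and to $T'\otimes v$ otherwise. If there is no such neighbor, it sends $T\otimes v$ to $0$.
\end{itemize}
\end{definition}

This is well defined by Lemma \ref{lem: moves}, and $\ch(W^\epsilon_{\lambda,c})=c\,s_\lambda$. The
complete $J_c$-stable flag of $\C^c$ gives a filtration of $W^\epsilon_{\lambda,c}$ with all quotients
isomorphic to $W^\epsilon_{\lambda,1}$.

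We call representations $V,W$ \emph{orthogonal} if $\Hom(V,W)=0=\Hom(W,V)$.

\begin{lemma}\label{lem: hom}
We have $\End(W^\epsilon_{\lambda,c})\cong\C[t]/(t^c)$. In particular, $W^\epsilon_{\lambda,c}$ is
indecomposable. If $(\lambda,\epsilon)\ne(\mu,\epsilon')$, then $W^\epsilon_{\lambda,c}$ and
$W^{\epsilon'}_{\mu,c'}$ are orthogonal.
\end{lemma}

\begin{proof}
Let $\phi:W^\epsilon_{\lambda,c}\to W^{\epsilon'}_{\mu,c'}$ be a homomorphism, with blocks
$\phi_{U,T}:\C^c\to\C^{c'}$. A block can be nonzero only if $T$ and $U$ are placed at the same vertex.

Let $D_i$ be the sum of the arrows $I^+\to J^-$ such that $I$ and $J$ differ at both $i-1$ and $i$. Suppose
that $T$ is placed at $I^+$ and that $i$ is active for $I$. By Lemma \ref{lem: moves}, $D_i$ maps
$T\otimes\C^c$ isomorphically onto $d_iT\otimes\C^c$. Let $U$ also be placed at a vertex with sign $+$ for
which $i$ is active. Then $\phi D_i=D_i\phi$ gives
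\begin{equation}\label{eq: transport}
\phi_{d_iU,d_iT}\,w=w'\,\phi_{U,T},
\end{equation}
where $w,w'$ are the invertible matrices on the edges $\{T,d_iT\}$ and $\{U,d_iU\}$. Reading
\eqref{eq: transport} in both directions, we see that the set of pairs $(U,T)$ with $\phi_{U,T}\ne 0$ is
stable under simultaneous moves. By Lemma \ref{lem: moves}(3), every such pair has $U=T$. Thus $\phi=0$
unless $\lambda=\mu$ and $\epsilon=\epsilon'$.

Now let $\phi$ be an endomorphism. The nonspecial edges form a connected spanning subgraph of
$\calG_\lambda$, so by \eqref{eq: transport} all the blocks $\phi_{T,T}$ equal one matrix. The special edge
forces this matrix to commute with $J_c$. Conversely, every such matrix defines an endomorphism.
\end{proof}

\begin{example}
Let $\lambda=(3,3)$. Listing the rows, the standard tableaux are
\[
T_1=123/456,\quad T_2=124/356,\quad T_3=134/256,\quad T_4=125/346,\quad T_5=135/246.
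\]
The graph $\calG_\lambda$ consists of the edge $\{T_1,T_2\}$ and the cycle $T_2,T_3,T_5,T_4$. Let
$\{T_4,T_5\}$ be special, and choose $\epsilon$ so that $T_2$ and $T_5$ are placed at vertices with sign $+$.
In $\sfM(W^\epsilon_{\lambda,c})$, the generator $\pi_i$ fixes $T\otimes v$ if $i\notin\Des(T)$. If
$i\in\Des(T)$, it annihilates $T\otimes v$, except that
\begin{gather*}
\pi_2(T_2\otimes v)=(T_1+T_3)\otimes v,\qquad \pi_4(T_2\otimes v)=(T_1+T_4)\otimes v,\\
\pi_1(T_5\otimes v)=T_4\otimes J_cv,\qquad \pi_5(T_5\otimes v)=T_3\otimes v,\\
\pi_3(T_5\otimes v)=T_3\otimes v+T_4\otimes J_cv.
\end{gather*}
For every $c\ge 1$, this is an indecomposable $H_6(0)$-module with characteristic $c\,s_{(3,3)}$.
\end{example}

\subsection{Extensions}

We say that $\lambda$ and $\mu$ \emph{touch} if $\supp(s_\lambda)$ and $\supp(s_\mu)$ intersect or are joined
by an edge of $\Gamma_n$. The support of a Schur-positive function is connected exactly when its Schur
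constituents form a connected graph under this relation. Our aim is to glue representations along touching
pairs.

\begin{lemma}\label{lem: Euler}
If $V$ is orthogonal to both $W^+_{\lambda,c}$ and $W^-_{\lambda,c}$, then
\[
\sum_{\epsilon=\pm}\bigl(\dim\Ext^1(V,W^\epsilon_{\lambda,c})+\dim\Ext^1(W^\epsilon_{\lambda,c},V)\bigr)
=-c\,(\ch(V),s_\lambda).
\]
\end{lemma}

\begin{proof}
Put $W:=W^+_{\lambda,c}\oplus W^-_{\lambda,c}$. It has dimension $c\,(s_\lambda)_I$ at both $I^+$ and $I^-$.
The map \eqref{eq: complex} is injective for the pairs $(V,W)$ and $(W,V)$. Adding the dimensions of the two
cokernels gives the formula.
\end{proof}

The following inequality is the key step.

\begin{lemma}\label{lem: obtuse}
Let $\lambda\ne\mu$ be partitions of $n$. If they touch, then $(s_\lambda,s_\mu)<0$. Otherwise,
$(s_\lambda,s_\mu)=0$.
\end{lemma}

\begin{proof}
When the supports are disjoint, the assertion is immediate from the definition of the form. Suppose that they
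intersect. By Lemma \ref{lem: moves}(3), there are $T\in\SYT(\lambda)$, $U\in\SYT(\mu)$, and an active index
$i$ such that
\[
\Des(T)=\Des(U)=:I\quad\text{and}\quad\Des(d_iT)\ne\Des(d_iU).
\]
The two moves cannot both be swaps. After interchanging $\lambda$ and $\mu$ if necessary, we may assume that
$\Des(d_iU)$ arises by the flip at $j-1,j,j+1$. Then $i\in\{j,j+1\}$ and $d_jU=d_{j+1}U$.

Put $T':=d_jT$ and $T'':=d_{j+1}T$, with descent sets $J'$ and $J''$. Neither set equals $\Des(d_iU)$, since
otherwise Lemma \ref{lem: moves}(1) would give $T'=T''=d_iT$ and $\Des(d_iT)=\Des(d_iU)$. For the same reason,
$T'\ne T''$, and hence $J'\ne J''$. A neighbor of $U$ with descent set $J'$ or $J''$ would have to be $d_jU$ or
$d_{j+1}U$. So $U$ has no such neighbor.

Choose $A:=W^\epsilon_{\lambda,1}$ and $B:=W^{\epsilon'}_{\mu,1}$ so that $T$ and $U$ are both placed at $I^+$.
Let $a'$ and $a''$ be the arrows from $I^+$ to $(J')^-$ and $(J'')^-$. Consider \eqref{eq: complex} for the pair
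$(B,A)$. On its target, define a nonzero linear functional by
\[
\xi(\omega):=\bigl(\text{coefficient of $T'$ in }\omega_{a'}(U)\bigr)
-\bigl(\text{coefficient of $T''$ in }\omega_{a''}(U)\bigr).
\]
Both arrows annihilate $U$. Moreover, $T$ is the only neighbor of $T'$, and the only neighbor of $T''$, with
descent set $I$. Therefore $\xi(\partial\phi)=\phi_{T,U}-\phi_{T,U}=0$ for every $\phi$. It follows that
$\Ext^1(B,A)\ne 0$. Lemmas \ref{lem: hom} and \ref{lem: Euler} now give $(s_\lambda,s_\mu)<0$.
\end{proof}

The gluing is carried out by the next lemma, which is a form of Ringel's constructions \cite{Ringel76, Ringel80}.

\begin{lemma}\label{lem: glue}
Let $E$ be an indecomposable representation of $\sfQ_n$.
\begin{enumerate}
\item If $P$ is indecomposable and orthogonal to $E$, then the middle term of every nonsplit extension between $E$
and $P$ is indecomposable.
\item Suppose that $E,Z_1,\dots,Z_r$ are pairwise orthogonal and that $\End(Z_j)=\C$ for all $j$. If
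\[
0\le m_j\le\dim\Ext^1(E,Z_j)+\dim\Ext^1(Z_j,E)\qquad(1\le j\le r),
\]
then some indecomposable representation has a filtration whose quotients are $E$, once, and each $Z_j$, exactly
$m_j$ times.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (2) first. Write $m_j=k_j+l_j$ with $0\le k_j\le\dim\Ext^1(E,Z_j)$ and $0\le l_j\le\dim\Ext^1(Z_j,E)$. Put
$P:=\bigoplus_jZ_j^{k_j}$ and $R:=\bigoplus_jZ_j^{l_j}$. In the notation of \eqref{eq: complex}, choose $(\alpha_a)$
and $(\beta_a)$ representing classes $[\alpha]\in\Ext^1(E,P)$ and $[\beta]\in\Ext^1(R,E)$. We require that, for each
$j$, the $k_j$ components of $[\alpha]$ be linearly independent, and likewise the $l_j$ components of $[\beta]$. Let
$G$ be the representation on $P\oplus E\oplus R$ given by
\[
G_a=\begin{pmatrix}P_a&\alpha_a&0\\0&E_a&\beta_a\\0&0&R_a\end{pmatrix}.
\]
It has the required filtration.

Let $\phi=(\phi_{kl})$ be an idempotent endomorphism of $G$, and compare the blocks of $G_a\phi=\phi G_a$. The block
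$(3,1)$ shows that $\phi_{31}:P\to R$ is a homomorphism, so it is given by scalar matrices. The block $(2,1)$ shows
that $[\beta]\phi_{31}=0$. By linear independence, $\phi_{31}=0$. Then $\phi_{21}$ and $\phi_{32}$ are homomorphisms,
and they vanish by orthogonality. Hence the diagonal blocks are idempotent endomorphisms. The blocks $(1,2)$ and $(2,3)$
give
\[
\phi_{11}[\alpha]=[\alpha]\phi_{22}\quad\text{and}\quad\phi_{22}[\beta]=[\beta]\phi_{33}.
\]
Since $E$ is indecomposable, we may assume that $\phi_{22}=0$, after replacing $\phi$ by $1-\phi$ if necessary. Linear
independence yields $\phi_{11}=0$ and $\phi_{33}=0$. Thus $\phi$ is a nilpotent idempotent, so $\phi=0$.

For (1), we may assume by symmetry that $P$ is the subrepresentation. The same argument applies with $R=0$. Here
$\phi_{11}$ is $0$ or $1$, and $\phi_{11}[\alpha]=0$ excludes $1$.
\end{proof}

\subsection{The classification}

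We need to know that the extreme constituents are not required to connect the others.

\begin{lemma}\label{lem: delete}
Let $f$ be Schur-positive with connected support, and let $g$ be obtained from $f$ by deleting the extreme Schur
functions. If $g\ne 0$, then $\supp(g)$ is connected.
\end{lemma}

\begin{proof}
The partitions $(n)$ and $(1^n)$ touch no other partition, and $(n-1,1)$ does not touch $(2,1^{n-2})$. By conjugation, it
therefore suffices to show that any two nonextreme partitions touching $(n-1,1)$ touch each other. Put
$b:=\lfloor n/2\rfloor$. We show that, for such a partition $\lambda$, the support of $s_\lambda$ contains one of the
adjacent sets $\{b\}$ and $\{b-1,b+1\}$. Some tableau of shape $\lambda$ has at most two descents, so $\lambda$ has two or
three rows.

\emph{Case 1: $\lambda$ has two rows.} Then $\lambda_2\le b\le\lambda_1$. Put $1,\dots,b$ in the first row, fill the second
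row with the next entries, and complete the first row. The descent set is $\{b\}$.

\emph{Case 2: $\lambda$ has three rows.} Some tableau of shape $\lambda$ has a descent set $\{a-1,a+1\}$. Each of its columns
of length three contains $a$ or $a+1$, so $\lambda_3\le 2$. Since $\lambda_1+\lambda_2=n-\lambda_3$, we have
$\lambda_2\le b+1-\lambda_3\le\lambda_1$. Begin the first row with $b-1$ ones followed by $2-\lambda_3$ twos, begin the second
row with $\lambda_3$ twos, and fill all other cells with threes. This tableau is semistandard, and its standardization has
descent set $\{b-1,b+1\}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm: main}
Let $n\ge 6$, and let $f$ be a Schur-positive function of degree $n$ that is not one of the four extreme Schur functions. The
following are equivalent.
\begin{enumerate}
\item $f$ is the characteristic of an indecomposable $H_n(0)$-module of Loewy length two.
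\item $f$ is the characteristic of an indecomposable $H_n(0)$-module of Loewy length two that has a distinguished filtration with
respect to the Schur basis.
\item $\supp(f)$ is connected and has more than one vertex, and the inequalities \eqref{eq: hook} hold.
\end{enumerate}
In particular, if $f$ satisfies \eqref{eq: hook}, then $f$ is realizable if and only if $\supp(f)$ is connected and has more than
one vertex.
\end{theorem}

The four excluded functions are realizable by Lemma \ref{lem: hom}.

\begin{proof}
Clearly (2) implies (1). The last assertion follows from the equivalence and Proposition \ref{prop: necessary}.

Assume (1). By Proposition \ref{prop: necessary} and complementation, it suffices to prove that $f_{\{1\}}\le N(f)$. By Lemma
\ref{lem: functor} and Theorem \ref{thm: Kac}, there is a positive root $d$ of $\sfQ_n$ with $f_I=d_{I^+}+d_{I^-}$. The path of
singletons lifts to two disjoint paths $L_1,L_2$ in $\sfQ_n$. If $d$ were supported on one of them, it would be a root of type
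$A_{n-1}$. Then $f$ would be multiplicity free and supported on singletons, which forces $f=s_{(n-1,1)}$. So this does not happen.

Let $\beta_k$ be the indicator vector of $L_k$; it is a real root. Let $u_k$ and $v_k$ be the ends of $L_k$ over $\{1\}$ and
$\{n-1\}$. Let $N_k$ be the sum of the coordinates of $d$ at the neighbors of $L_k$ outside $L_k$. Then $N_1+N_2=N(f)$ and
\[
(d,\beta_k)=d_{u_k}+d_{v_k}-N_k.
\]
The root $d-(d,\beta_k)\beta_k$ has a positive coordinate outside $L_k$, so it is nonnegative. Its coordinate at $v_k$ is
$N_k-d_{u_k}$. Adding these for $k=1,2$ gives $f_{\{1\}}\le N(f)$. This proves (3).

Assume (3). Since $\emptyset$ and $[n-1]$ are isolated in $\Gamma_n$, we can write
\[
f=g+m\,s_{(n-1,1)}+m'\,s_{(2,1^{n-2})},
\]
where $g$ has no extreme constituent. If $g$ were zero, \eqref{eq: hook} would give $m=m'=0$. So $g\ne 0$. We construct the module
in two steps.

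\emph{Step 1.} By Lemma \ref{lem: delete}, we can write $g=\sum_{k=1}^rc_ks_{\lambda^k}$, where the $\lambda^k$ are distinct,
$c_k\ge 1$, and each $\lambda^k$ with $k>1$ touches an earlier one. We claim that for each $k$ there is an indecomposable
representation $E_k$ with a filtration whose quotients are $W^{\epsilon_j}_{\lambda^j,c_j}$ ($1\le j\le k$), in some order and for
suitable signs.

Take $E_1:=W^+_{\lambda^1,c_1}$. Let $k>1$. By Lemma \ref{lem: hom}, $E_{k-1}$ is orthogonal to both $W^\pm_{\lambda^k,c_k}$. By
Lemma \ref{lem: obtuse},
\[
(\ch(E_{k-1}),s_{\lambda^k})=\sum_{j<k}c_j\,(s_{\lambda^j},s_{\lambda^k})<0.
\]
Hence Lemma \ref{lem: Euler} provides a sign $\epsilon_k$ and a nonsplit extension between $E_{k-1}$ and
$W^{\epsilon_k}_{\lambda^k,c_k}$. Its middle term $E_k$ is indecomposable by Lemma \ref{lem: glue}(1). This proves the claim. Put
$E:=E_r$, so that $\ch(E)=g$.

\emph{Step 2.} By Lemma \ref{lem: hom}, the four representations $W^\pm_{(n-1,1),1}$ and $W^\pm_{(2,1^{n-2}),1}$ have endomorphism
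ring $\C$, and they are orthogonal to one another and to $E$. We have $g_{\{1\}}=g_{\{n-1\}}=0$ and $N(g)=N(f)$. So
\eqref{eq: pairing with hook} and \eqref{eq: hook} give
\[
-(g,s_{(n-1,1)})=N(f)\ge m.
\]
Similarly, $-(g,s_{(2,1^{n-2})})\ge m'$. By Lemma \ref{lem: Euler}, we can divide each of $m$ and $m'$ between the two signs so that
the hypothesis of Lemma \ref{lem: glue}(2) holds. We obtain an indecomposable representation $G$ with $\ch(G)=f$.

By construction, $G$ has a filtration whose quotients all have the form $W^\epsilon_{\lambda,1}$. By Lemma \ref{lem: functor},
$\sfM(G)$ is indecomposable of Loewy length two, and the image of this filtration is a distinguished filtration. This proves (2).
\end{proof}

\begin{example}
(1) Every two-element set is the descent set of exactly one tableau of shape $(n-2,1,1)$, so $N(s_{(n-2,1,1)})=n-3$. Hence
$s_{(n-2,1,1)}+m\,s_{(n-1,1)}$ is afforded by an indecomposable module of Loewy length two exactly when $m\le n-3$.

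(2) For $n\ge 7$, the function $s_{(n-2,2)}+s_{(2,2,1^{n-4})}$ is not realizable. The descent sets of the first shape have at most two
elements and those of the second have at least four, whereas an edge of $\Gamma_n$ changes the size by at most one.
\end{example}

\subsection{Skew Schur functions and products of Schur functions}

Connectedness of the support can often be read off from the partitions.

\begin{lemma}\label{lem: one cell}
Let $\lambda,\mu\vdash n$ be different from $(n)$ and $(1^n)$. If $\mu$ is obtained from $\lambda$ by moving one cell, then $\lambda$ and
$\mu$ touch.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ and $\mu$ arise from $\nu\vdash n-1$ by adding a cell in rows $r$ and $s$, respectively, with $r<s$. For
$T\in\SYT(\nu)$, let $T^\lambda$ and $T^\mu$ be obtained by placing $n$ in the new cell. If $r>1$, choose $T$ with $n-1$ in row $r-1$. If
$s\le\ell(\nu)$, choose $T$ with $n-1$ in the last row. In both cases, $\Des(T^\lambda)=\Des(T^\mu)$.

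Suppose that $r=1$ and $s=\ell(\nu)+1$. Then the words $\Des(T^\lambda)$ and $\Des(T^\mu)$ arise from $\Des(T)$ by appending $0$ and $1$,
respectively. Since $\nu$ contains $(2,1)$, the index $2$ is active for some word in $\supp(s_\nu)$. This support is closed under reversal
because $s_\nu$ is symmetric. So, after applying $d_{n-2}$ if necessary, we find $T$ such that $\Des(T)$ ends in $01$. Put $U:=d_{n-2}T$.

If this move is a swap, then $\Des(T^\lambda)=w010$ and $\Des(U^\mu)=w101$ for some word $w$, and these are adjacent. If it is a flip, then
$\Des(T^\lambda)=w1010$ and $\Des(U^\mu)=w0101$. In this case $d_{n-2}$ leaves the last letter of $\Des(T^\lambda)$ unchanged, so
$d_{n-1}T^\lambda\ne d_{n-2}T^\lambda$. By Lemma \ref{lem: moves}(1), $\Des(d_{n-1}T^\lambda)=w1001$, which is adjacent to $w0101$.
\end{proof}

\begin{corollary}\label{cor: skew}
Let $D$ be a skew shape of size $n\ge 6$, not necessarily connected. Let $f$ be obtained from $s_D$ by deleting its terms $s_{(n)}$ and
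$s_{(1^n)}$. If $f\ne 0$, then $f$ is the characteristic of an indecomposable $H_n(0)$-module that has a distinguished filtration with respect
to the Schur basis.
\end{corollary}

\begin{proof}
We may assume that $f$ is not an extreme Schur function. We verify condition (3) of Theorem \ref{thm: main}.

For generic $q$, the affine Hecke algebra has an irreducible module whose restriction to $H_n(q)$ has Frobenius characteristic $s_D$
\cite{Ram}. This algebra is generated by $H_n(q)$ and elements $X_n^{\pm1}$ that commute with $H_{n-1}(q)$. Suppose that the constituents of
$s_D$ fell into two nonempty families such that no partition of $n-1$ is contained in a member of each. The two corresponding summands would
have no common $H_{n-1}(q)$-constituent. Each would then be stable under $X_n^{\pm1}$, contradicting irreducibility. Hence the constituents of
$s_D$ are connected by moves of one cell. The same holds for $f$, since each of $(n)$ and $(1^n)$ admits only one such move. By Lemma
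\ref{lem: one cell}, $\supp(f)$ is connected, and it clearly has more than one vertex.

By conjugation, it remains to show that $m:=f_{\{1\}}\le N(f)$. If $m=1$, then $\supp(f)$ is connected and properly contains the path of
singletons, so $N(f)\ge 1$. Suppose that $m\ge 2$. Then $D$ has at least two semistandard fillings of content $(n-1,1)$, so it is a horizontal
strip. If it has $\ell$ rows, then $m=\ell-1$, and $s_{(n-2,1,1)}$ occurs $\binom{\ell-1}{2}$ times in $s_D$. Therefore
$N(f)\ge(n-3)\binom{m}{2}\ge m$.
\end{proof}

\section{Indecomposable modules for peak-positive functions}\label{sec: peak}

A \emph{peak set} is a subset $\Lambda\subseteq\{2,\dots,n-1\}$ with no two consecutive elements. Put
\[
X_\Lambda:=\{I\subseteq[n-1]\mid\text{every $i\in\Lambda$ is active for $I$}\}
\quad\text{and}\quad
\Theta_\Lambda:=\sum_{I\in X_\Lambda}F_I.
\]
Stembridge's peak function is $2^{|\Lambda|+1}\Theta_\Lambda$. The Schur $Q$-functions, and more generally the generating functions of enriched
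$P$-partitions, are sums of peak functions \cite{Stembridge}. We call the pairs of positions $\{i-1,i\}$ with $i\in\Lambda$ \emph{blocks}. They are
disjoint, and we call the other positions \emph{free}.

\begin{lemma}\label{lem: peak}
Let $\Lambda$ and $\Lambda'$ be distinct nonempty peak sets.
\begin{enumerate}
\item $\Theta_\Lambda$ is a positive imaginary root of $\Gamma_n$.
\item $(\Theta_\Lambda,\Theta_{\Lambda'})<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Within $X_\Lambda$, we can swap the two letters of a block, and we can permute the letters of a maximal run of free positions by swaps. We can
also change a free letter next to a block: swap the block if necessary, and then apply a flip. Every maximal run is next to a block, so $X_\Lambda$ is
connected. Hence $\Theta_\Lambda$ is a root. Since $n\ge 6$, there are two blocks, or one block and two consecutive free positions. Two disjoint swaps
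then give a cycle in $X_\Lambda$. Thus $X_\Lambda$ has at least as many edges as vertices, that is, $(\Theta_\Lambda,\Theta_\Lambda)\le 0$. So this
root is imaginary.

(2) Put $X:=X_\Lambda$ and $Y:=X_{\Lambda'}$, and let $\deg(I)$ be the number of neighbors of $I$ in $Y$. Then
\[
(\Theta_\Lambda,\Theta_{\Lambda'})=\sum_{I\in X\cap Y}(2-\deg(I))-\sum_{I\in X\setminus Y}\deg(I).
\]
Suppose that $I\in Y$ and $\deg(I)<2$. By the moves listed in (1), $\Lambda'$ has a single element, and this is the only active index of $I$. Hence
$I\notin X$. So the first sum is nonpositive.

We may assume that there is $i\in\Lambda'\setminus\Lambda$. The letters at $i-1$ and $i$ can be chosen independently in $X$, so $X\not\subseteq Y$. On the
other hand, $X$ is connected, and $X\cap Y$ contains the alternating words. Hence some edge joins $X\setminus Y$ to $Y$, and the second sum is positive.
\end{proof}

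\begin{theorem}\label{thm: peak}
Let $n\ge 6$, and let $f=\sum_\Lambda c_\Lambda\Theta_\Lambda$ be nonzero, where the $c_\Lambda$ are nonnegative integers. Then $f$ is realizable if and only
if $c_\emptyset=0$.
\end{theorem}

\begin{proof}
If $c_\emptyset\ne 0$, then $\supp(f)=\Gamma_n$ is disconnected, and $f$ is not realizable.

For the converse, we recall a standard fact: if $\alpha$ and $\beta$ are positive imaginary roots with $(\alpha,\beta)<0$, then $\alpha+\beta$ is a positive
imaginary root. Indeed, for every $w$ in the Weyl group, $w\alpha$ and $w\beta$ are nonnegative with connected supports. These supports meet or are adjacent,
because $(w\alpha,w\beta)\ne 0$. So $w(\alpha+\beta)$ is nonnegative with connected support. If $w$ minimizes its coordinate sum, then it belongs to $\calK$.

Positive integer multiples of positive imaginary roots are again such roots. Hence, when $c_\emptyset=0$, Lemma \ref{lem: peak} and induction on the number of
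terms show that $f$ is a positive imaginary root. By Theorem \ref{thm: roots}, $f$ is realizable.
\end{proof}

\section{Remarks on open questions}\label{sec: remarks}

\noindent
(1) For a Schur-positive function with connected support, we leave realizability undecided only when \eqref{eq: hook} fails but the weaker bounds of Proposition
\ref{prop: bound} hold. In this range, an indecomposable module must have Loewy length at least three, unless the function is an extreme Schur function. We do not
know the best constant in that proposition.

\smallskip\noindent
(2) It would be interesting to have an analogue of Theorem \ref{thm: main} for functions that are positive in the Young quasisymmetric Schur basis. Our proof uses
the fact that $\SYT(\lambda)$ is closed under all the moves $d_i$. The subsets that index the terms of a Young quasisymmetric Schur function need not be.

\smallskip\noindent
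(3) Unlike the modules of \cite{BBSSZ, Searles, LO}, ours do not have simple top in general. We do not know which Schur-positive functions are afforded by quotients
of projective indecomposable modules.

\appendix
\section{Modules of arbitrary Loewy length}\label{sec: appendix}

Here we show that inequalities of the form \eqref{eq: hook} hold for all indecomposable modules.

\begin{proposition}\label{prop: bound}
There is a constant $C_n$ such that every realizable function $f$ of degree $n$ satisfies
\[
f_{\{1\}}\le\max\{1,\,C_nN(f)\},
\]
as well as the inequality obtained by complementing all subsets.
\end{proposition}

\begin{proof}
The automorphism $\pi_i\mapsto 1-\pi_i$ of $H_n(0)$ interchanges $\bfF_I$ and $\bfF_{I^\rmc}$, so it suffices to prove the displayed inequality.

\emph{Step 1.} Let $A$ be the quotient of $H_n(0)$ by the ideal generated by the vertex idempotents of the sets that are not singletons. We claim that $A$ has only
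finitely many indecomposable modules and that they are multiplicity free.

Let $u_i\in A$ be the image of $1-\pi_i$. The $u_i$ are idempotents satisfying the braid relations, and $u_i$ acts on $\bfF_{\{a\}}$ as $\delta_{ia}$. The elements $u_iu_j$
($|i-j|\ge 2$) and $u_iu_{i\pm1}u_i$ are idempotents that annihilate every simple $A$-module, so they vanish. It follows that $u_iAu_i=\C u_i$. Thus $u_i$ is a primitive
idempotent for the vertex $\{i\}$, and every oriented cycle of the Ext-quiver is zero in $A$.

Hence $A$ is a quotient of the path algebra of a doubled path modulo all cycles of length two. The latter is a string algebra in which no string can turn back along the path.
The claim follows from the classification of modules over string algebras \cite{BR}.

\emph{Step 2.} Let $M$ be indecomposable with $\ch([M])=f$. If $M$ is an $A$-module, then $f_{\{1\}}\le 1$ by Step 1. Otherwise, let $M'$ be the submodule generated by the spaces
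$M_I$ with $|I|\ne 1$. Then $M/M'$ is an $A$-module. Every path from such a vertex $I$ to a singleton passes through a vertex $\{a-1,a+1\}$. Since $\dim H_n(0)=n!$, we obtain
\[
\sum_a\dim M'_{\{a\}}\le n!\,N(f).
\]

Suppose that an indecomposable $A$-module $R$ occurs $m_R$ times as a direct summand of $M/M'$. Then $\Hom(R,M/M')$ has a subspace of dimension $m_R$ whose nonzero elements are split
monomorphisms. None of them lifts to $M$, because $R$ is not a direct summand of $M$. So this subspace embeds in $\Ext^1_{H_n(0)}(R,M')$. Since $R$ is multiplicity free, Theorem
\ref{thm: ext} gives
\[
m_R\le\dim\Ext^1_{H_n(0)}(R,M')\le 2\sum_a\dim M'_{\{a\}}+N(f)\le(2\,n!+1)N(f).
\]
Finally, $f_{\{1\}}\le\dim M'_{\{1\}}+\sum_Rm_R$, and the number of modules $R$ depends only on $n$.
\end{proof}

For example, $m\,s_{(n-1,1)}$ is not realizable for $m\ge 2$, although its support is connected.

\end{document}
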